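\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\runin}[1]{\par\medskip\noindent{\em #1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sep}{\mbox{\tt Sep}}
\newcommand{\Pos}{\mbox{\tt Pos}}
\newcommand{\Mrg}{\mbox{\tt Merge}}
\newcommand{\LCA}{\mbox{\tt LCA}}
\newcommand{\cl}{\mathrm{cl}}

\title{Fault Tolerant Minimum Cuts: \\ An All-Pairs Oracle of Near-Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gomory-Hu tree stores a minimum cut for every pair of vertices of an $n$-vertex undirected graph in $O(n)$ words, but it does not determine how these cuts change when an edge fails. This paper shows that a logarithmic factor more space suffices for that purpose. For every undirected multigraph, we construct a data structure of $O(n\log n)$ words that, given two vertices $s,t$ and an edge to be deleted or inserted, returns the new value of the minimum $s$-$t$ cut in $O(\log n)$ time, and a cut attaining it in $O(n)$ time. The best previous oracle with polylogarithmic query time takes $O(n^2)$ space \cite{BP22}. Even when $s$ is fixed in advance, the best previous bound was $O(n^{3/2})$ \cite{BPP26}. Our oracle can also be distributed into vertex labels of polylogarithmic length. The space bound is optimal up to a logarithmic factor, and it cannot be extended to two failures.
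\end{abstract}

\section{Introduction}

\runin{Background and Motivation.}
The number $\lambda(s,t)$ of edge-disjoint paths between two vertices measures both the bandwidth available to them and their resilience to link failures. Gomory and Hu \cite{GH61} showed that in an undirected graph, one weighted tree encodes all these values, along with a minimum cut for each pair. An operator preparing for a failure needs more. The loss of an edge $e$ lowers $\lambda(s,t)$ precisely when $e$ belongs to {\em some} minimum $s$-$t$ cut. There may be exponentially many such cuts, and the tree records only a few.

An {\em all-pairs mincut sensitivity oracle} receives a pair $s,t$ and one edge to be deleted or inserted, and reports the minimum $s$-$t$ cut of the modified graph. Baswana and Pandey \cite{BP22} gave two such oracles. The first takes $O(n^2)$ space and returns the value in constant time. The second takes $O(m)$ space, where $m$ is the number of edges, but its query time is $O(\min\{m,n\lambda(s,t)\})$. Recently, Bhanja, Parter and Petruschka \cite{BPP26} broke the quadratic barrier for a {\em fixed} source $s$, achieving $O(n^{3/2})$ space with $O(\log n)$ query time. This leaves open whether the compactness of the Gomory-Hu tree can be retained under a failure, that is, whether near-linear space allows fast queries. To our knowledge, for all pairs not even $o(n^2)$ space was known to allow polylogarithmic query time.

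\runin{Our Contributions.}
We answer this question affirmatively. Our main result, Thm.~\ref{thm:main}, is a deterministic structure of $O(n\log n)$ words for any undirected graph with positive capacities. Given four vertices $s,t,u,v$, it decides in $O(\log n)$ time whether some minimum $s$-$t$ cut separates $u$ from $v$, and it can produce such a cut in $O(n)$ time. Both edge deletions and edge insertions reduce to this query. The resulting bounds compare as follows.

\begin{center}
\begin{tabular}{llll}
\hline
 & Pairs & Space (words) & Time for the value \\
\hline
\cite{BP22} & all & $O(n^2)$ & $O(1)$ \\
\cite{BP22} & all & $O(m)$ & $O(\min\{m,n\lambda(s,t)\})$ \\
\cite{BPP26} & fixed source & $O(n^{3/2})$ & $O(\log n)$ \\
This paper & all & $O(n\log n)$ & $O(\log n)$ \\
\hline
\end{tabular}
\end{center}

We also show that the new value can be computed from labels of $O(\log^4 n)$ words, attached to $s$, $t$ and the endpoints of the edge (Thm.~\ref{thm:labels}). The distributed version of the oracle of \cite{BP22} keeps $O(n)$ words at each vertex.

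\runin{Techniques and proof outline.}
Our plan has a parallel in the work of Parter and Peleg \cite{PP15} on the reinforcement-backup tradeoff for BFS structures. There, the replacement paths of different targets overlap, and the overlaps are sorted into two types, according to whether the failed edges are related in the BFS tree. Counting the vertices that the paths must occupy controls the unrelated type. A heavy-path decomposition then reduces the related type to a problem on one path, at a logarithmic cost. We carry the heavy-path idea over from paths to cuts. We use neither reinforcement nor any theorem of \cite{PP15}.

Call two vertex sets related if one contains the other. We select a family $\cF$ of minimum cuts, for all pairs at once, and prove that no vertex lies in more than $32$ pairwise unrelated members. Unrelated members therefore consume vertices. Although $\cF$ is far from being a tree, this is enough for a {\em heavy-chain decomposition}: a partition of $\cF$ into chains of nested sets, such that each vertex occurs in $O(\log n)$ chains.

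The family $\cF$ has only $O(n\log n)$ members, so each member must also represent the minimum cuts obtained by removing some of its vertices. We show that along a chain, these cuts restrict consistently from each set to the smaller ones, even though the sets serve different pairs and have different capacities. As a result, a whole chain can be stored in space linear in its largest set. A query is answered by intersecting two cuts, each found on one chain.

\runin{Related Works.}
All minimum cuts of one pair are represented by the DAG of Picard and Queyranne \cite{PQ80}, all global minimum cuts by the cactus of \cite{DKL76}, and all minimum cuts dividing one terminal set by the connectivity carcass of Dinitz and Vainshtein \cite{DV94}. The inequality for three cuts in Fact~\ref{fact:ineq} is the one underlying their $3$-star lemma. The way we treat a single terminal set is guided by the carcass, though our proofs do not assume it. Organizing all pairs by connectivity classes, and storing orders from which cuts are reported, follows \cite{BP22}, where linear space is spent on each class.

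Baswana, Gupta and Knollmann \cite{BGK22} studied insertions. They observed that the farthest minimum cuts for a fixed source form a DAG in which each node has at most two parents. Such DAGs are also central to \cite{BPP26}, and our Lemma~\ref{lem:interfere} is an all-pairs relative of this observation. For a fixed source, $O(n)$ space suffices to list in $O(n)$ time all the vertices affected by an insertion \cite{BGK22} or a deletion \cite{BPP26}. Two updates for a fixed pair are studied in \cite{BBP23}. Heavy paths are due to Sleator and Tarjan \cite{ST83}, and labels for $\lambda(s,t)$ without failures to Katz, Katz, Korman and Peleg \cite{KKKP04}.

\runin{Discussion.}
Our construction takes polynomial time, and we have not tried to optimize it. It remains open whether the logarithmic factors in the space and the query time can be removed. The heavy-chain decomposition uses nothing about cuts, and applies to any set family in which each element lies in few pairwise unrelated sets.

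\section{Preliminaries and Notation}

Let $G=(V,E)$ be an undirected graph with $n\geq 2$ vertices and positive edge capacities. A multigraph is viewed as a graph with integer capacities. For disjoint $X,Y\subseteq V$, let $c(X,Y)$ be the total capacity of the edges between them, and let $c(X)=c(X,V\setminus X)$. The set $X$ {\em divides} a set $S$ if both $S\cap X$ and $S\setminus X$ are nonempty. It {\em separates} $u$ and $v$ if it divides $\{u,v\}$. Let $\lambda(s,t)$ be the minimum of $c(X)$ over the sets separating $s$ and $t$. A word holds $O(\log n)$ bits or one cut value. We use the fact that a rooted forest can be stored in linear space so that lowest common ancestors (\LCA) are found in constant time \cite{HT84}.

\begin{fact}
\label{fact:ineq}
For all $A,B\subseteq V$,
\begin{align}
c(A\cap B)+c(A\cup B)&\leq c(A)+c(B), \label{eq:sub}\\
c(A\setminus B)+c(B\setminus A)&\leq c(A)+c(B). \label{eq:posi}
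\end{align}
Three sets $A,B,C$ partition $V$ into eight regions. Call a region odd or even according to the number of these sets containing it. The sum of $c(R)$ over the four odd regions $R$ is at most $c(A)+c(B)+c(C)$, and the same holds for the four even regions.
\end{fact}
\begin{proof}
Inequalities (\ref{eq:sub}) and (\ref{eq:posi}) are standard. For the last assertion, an edge between distinct regions of equal parity is counted twice in $c(A)+c(B)+c(C)$, and at most twice in the sum over the regions. An edge between regions of opposite parity is counted at least once in the former and exactly once in the latter.
\end{proof}

\runin{Separation queries.}
For $s\neq t$, let $\Sep(s,t;u,v)$ be the statement that some minimum $s$-$t$ cut separates $u$ and $v$. Such a cut is a {\em witness}.

\begin{observation}
\label{obs:reduce}
In a multigraph, the value of the minimum $s$-$t$ cut after deleting an existing edge $(u,v)$, or inserting an edge $(u,v)$, is determined by $\lambda(s,t)$ and $O(1)$ separation queries on the vertices $s,t,u,v$. A cut attaining this value is obtained in $O(n)$ time from $O(1)$ witnesses.
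\end{observation}
\begin{proof}
Here we identify an $s$-$t$ cut with its side containing $s$. Let $Z$ be a witness of $\Sep(s,t;s,t)$. Cut values are integers, so the deletion lowers the value by one if $\Sep(s,t;u,v)$ holds, and then a witness is a new minimum cut. Otherwise the value is unchanged and $Z$ attains it.

The insertion raises the value by one if every minimum $s$-$t$ cut separates $u$ and $v$, and then $Z$ remains minimum. Otherwise the value is unchanged. We claim that the former happens if and only if, for one of the two orders of $u,v$, both $\Sep(s,t;s,u)$ and $\Sep(s,t;t,v)$ are false. This condition is clearly sufficient. Suppose it fails. We find a minimum cut that does not separate $u$ and $v$. If $Z$ is not such a cut, order the vertices so that $u\in Z$ and $v\notin Z$. If $A$ witnesses $\Sep(s,t;s,u)$, then $A\cap Z$ contains neither of them. If $A$ witnesses $\Sep(s,t;t,v)$, then $A\cup Z$ contains both. By Eq.~(\ref{eq:sub}), these sets are minimum $s$-$t$ cuts.
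\end{proof}

If $u$ and $v$ lie in different components of $G$, then $\Sep(s,t;u,v)$ is true. If they lie in one component that does not contain both $s$ and $t$, it is false. Hence we may treat each component separately, and from now on $G$ is {\em connected}. In particular, $c(X)>0$ unless $X$ is $\emptyset$ or $V$.

\runin{Classes and their cuts.}
For every threshold $\theta>0$, the relation ``$x=y$ or $\lambda(x,y)\geq\theta$'' is an equivalence. A {\em class} is a set of at least two vertices that is an equivalence class for some threshold. The classes and the singletons form a tree under inclusion, the {\em class tree}, which has fewer than $2n$ nodes. For a class $S$, let $\lambda_S$ be the minimum of $\lambda(x,y)$ over distinct $x,y\in S$. Then $S$ is an equivalence class for the threshold $\lambda_S$, and
\begin{equation}
\label{eq:divide}
c(X)\geq\lambda_S \quad\mbox{for every set $X$ that divides $S$.}
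\end{equation}
We use Eq.~(\ref{eq:divide}) throughout without comment. If $S$ is the \LCA\ of $s\neq t$ in the class tree, then $\lambda(s,t)=\lambda_S$.

Fix an arbitrary {\em root} $r\in V$.

\begin{definition}[$S$-cut]
For a class $S$, an $S$-cut is a set $X\subseteq V\setminus\{r\}$ that divides $S$ and has $c(X)=\lambda_S$. Its {\em trace} is $T(X)=X\cap S$.
\end{definition}

Lemma~\ref{lem:classes} below shows that $X$ determines $S$. Eq.~(\ref{eq:sub}) and (\ref{eq:posi}) give the following.

\begin{observation}[Uncrossing]
\label{obs:uncross}
Let $X,Y$ be $S$-cuts.
(a) If their traces intersect and $S\nsubseteq X\cup Y$, then $X\cap Y$ and $X\cup Y$ are $S$-cuts.
(b) If neither trace contains the other, then $X\setminus Y$ and $Y\setminus X$ are $S$-cuts.
\end{observation}

By part (a), the union of all $S$-cuts with trace $T(X)$ is an $S$-cut. We denote it by $\cl(X)$, and call $X$ {\em closed} if $X=\cl(X)$. Two sets are {\em related} if one contains the other, and {\em unrelated} otherwise.

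\section{Algorithm}

This section describes the structure behind the following theorem. The lemmas that justify its steps are proved in Sec.~\ref{sec:analysis}.

\begin{theorem}
\label{thm:main}
For every undirected $n$-vertex graph with positive capacities, one can construct deterministically, in polynomial time, a data structure of $O(n\log n)$ words with the following guarantee. Given $s\neq t$ and $u,v$, it returns $\lambda(s,t)$ and decides $\Sep(s,t;u,v)$ in $O(\log n)$ time. If the answer is positive, it can output a witness in $O(n)$ time.
\end{theorem}

Together with Obs.~\ref{obs:reduce}, this yields the sensitivity oracle.

\begin{corollary}
\label{cor:oracle}
Every undirected $n$-vertex multigraph has an oracle of $O(n\log n)$ words that, for any $s\neq t$ and any deletion or insertion of one edge, returns the value of the resulting minimum $s$-$t$ cut in $O(\log n)$ time, and such a cut in $O(n)$ time.
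\end{corollary}

\subsection{Phase (S0): Selecting the cuts}

For each class $S$, choose two vertices of $S$, its {\em anchors}, so that no $S$-cut contains both. Lemma~\ref{lem:anchors} shows that this is possible.

Let $\rho$ be an anchor of $S$, let $s\in S$ and let $v\in V$. By Obs.~\ref{obs:uncross}(a), the $S$-cuts that contain $s$ and avoid both $\rho$ and $v$ are closed under union. If there are any, let $Y(S,\rho,s,v)$ be the largest. Define
$$\cF(S,\rho)=\{\cl(Y(S,\rho,s,v)) \mid s\in S,~v\in V,~Y(S,\rho,s,v)\mbox{ exists}\},$$
and let $\cF$ be the union of these families over all classes and their anchors. Closure preserves the trace, so every member of $\cF(S,\rho)$ avoids $\rho$. It may, however, contain the vertex $v$ used to define it.

\subsection{The main construction}

\runin{Phase (S1): Heavy-chain decomposition.}
The {\em rank} of $X\in\cF$ is $\lfloor\log_2|X|\rfloor$. A {\em leader} is a member of $\cF$ that is inclusion-maximal among the members of its rank. Assign each member of $\cF$ to one leader of the same rank that contains it. For each leader, partition the members assigned to it into as few chains under inclusion as possible. A vertex {\em occurs} in a chain if it belongs to the largest set of that chain.

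\runin{Phase (S2): Laying out a chain.}
Let $X\in\cF$ be an $S$-cut, and define
$$\cL(X)=\{Y \mid T(X)\subseteq Y\subseteq X,~c(Y)=\lambda_S\}.$$
This family is closed under union and intersection. A {\em split} of $X$ is a partition of $X$ into two nonempty parts, such that each part $P$ that meets $S$ has $c(P)=\lambda_S$. For example, every $Y\in\cL(X)\setminus\{X\}$ gives a split $\{Y,X\setminus Y\}$.

\begin{definition}[Layout]
A layout of $X$ is an ordered partition $(B_1,\ldots,B_q)$ of $X$ into nonempty {\em blocks}, such that $\{B_1\cup\cdots\cup B_i,\,B_{i+1}\cup\cdots\cup B_q\}$ is a split for every $1\leq i<q$. It is {\em complete} if no member of $\cL(X)$ divides a block.
\end{definition}

To {\em refine} a layout is to replace each block by an ordered partition of that block. To {\em reverse a prefix} is to replace $B_1,\ldots,B_i$ by $B_i,\ldots,B_1$, for some $i$.

Each chain $X_1\subset\cdots\subset X_k$ is processed from the top down. We compute a complete layout $\tau_j$ of $X_j$ for $j=k,\ldots,1$, in two steps.
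\begin{itemize}
\item If $j=k$, start with the single block $X_k$. Otherwise, start by intersecting the blocks of $\tau_{j+1}$ with $X_j$ and discarding the empty ones. The result is a layout of $X_j$ (Lemma~\ref{lem:restrict}).
\item Make this layout complete by reversing at most one prefix and then refining (Lemma~\ref{lem:complete}).
\end{itemize}
Thus every block of $\tau_j$ is contained in a block of $\tau_{j+1}$.

\runin{The stored data.}
For the chain above, let $\Pos(x)$ be the first index $j$ with $x\in X_j$. For $u\neq v$, let $\Mrg(u,v)$ be the first index $j$ such that $u$ and $v$ lie in a common block of $\tau_j$. Either value is $k+1$ if there is no such index. We store the following for the chain.
\begin{description}
\item[(D1)] The vertices of $X_k$ with their values $\Pos$.
\item[(D2)] A Cartesian tree with leaves $1,\ldots,k+1$, in which the \LCA\ of leaves $a<b$ holds $\min_{a\leq j<b}c(X_j)$ and an index attaining it. (Its root holds an index $j$ of minimum value, and its two subtrees are built in the same way on the leaves $\leq j$ and the leaves $>j$.)
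\item[(D3)] The inclusion forest of the singletons of $X_k$ and the distinct blocks of $\tau_1,\ldots,\tau_k$. Each block holds the first index at which it appears, so $\Mrg(u,v)$ is found by an \LCA\ query.
\item[(D4)] A record from which any $\tau_j$ can be rebuilt (Lemma~\ref{lem:record}).
\end{description}
Every vertex keeps a sorted list of the chains in which it occurs, with pointers to its entries there. Finally, we store the class tree, with $\lambda_S$ and the anchors at each class $S$.

\subsection{Answering a query}

Consider $\Sep(s,t;u,v)$ with $u\neq v$. Let $S$ be the \LCA\ of $s$ and $t$ in the class tree. We try both orders of $s,t$, both orders of $u,v$, and both anchors $\rho$ of $S$. The answer is positive if and only if, for one of these eight choices, both of the following tests succeed.
\begin{description}
\item[(T1)] Some $Z\in\cF$ with $c(Z)=\lambda_S$ contains $s,u$ and avoids $\rho,t$.
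\item[(T2)] Some $X\in\cF$ with $c(X)=\lambda_S$ contains $s,u$ and avoids $\rho$, and the block of $u$ in the layout of $X$ does not contain $v$.
\end{description}
The tests are run on each chain in which $s$ occurs. Put $a=\max\{\Pos(s),\Pos(u)\}$. Put $b=\min\{\Pos(\rho),\Pos(t)\}$ for (T1), and $b=\min\{\Pos(\rho),\Mrg(u,v)\}$ for (T2). The sets $X_j$ with $a\leq j<b$ are exactly those meeting all the conditions other than the one on the capacity. Each of them divides $S$. So the test succeeds on this chain if and only if $a<b$ and the minimum given by (D2) equals $\lambda_S$.

\section{Analysis}
\label{sec:analysis}

\subsection{Size Bound}

The size bound rests on the following lemma, which is proved in Sec.~\ref{sec:interfere}.

\begin{lemma}
\label{lem:interfere}
No vertex lies in more than $w=32$ pairwise unrelated members of $\cF$.
\end{lemma}

\begin{lemma}
\label{lem:chains}
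Every vertex occurs in at most $2w^2(1+\log_2 n)$ chains.
\end{lemma}
\begin{proof}
Let $Z$ be a leader of rank $\ell$, and take pairwise unrelated sets assigned to it. Each has at least $2^\ell$ vertices. By Lemma~\ref{lem:interfere}, their sizes sum to at most $w|Z|<w2^{\ell+1}$. Hence there are fewer than $2w$ of them, and by Dilworth's theorem, $Z$ gives rise to fewer than $2w$ chains. A vertex occurring in one of these chains belongs to $Z$. The leaders of one rank are pairwise unrelated, so a vertex belongs to at most $w$ of them. There are at most $1+\log_2 n$ ranks.
\end{proof}

\begin{lemma}
\label{lem:record}
A chain $X_1\subset\cdots\subset X_k$ has a record of $O(|X_k|)$ words from which, using (D3), any $\tau_j$ can be rebuilt in $O(n)$ time, up to reversing all of it.
\end{lemma}
\begin{proof}
We define linear orders $\sigma_j$ of $X_j$ that list the blocks of $\tau_j$ one after another. Choose any such $\sigma_1$, and build it by inserting one vertex at a time. Suppose $\sigma_j$ is given. The vertices of the prefix reversed in the computation of $\tau_j$, if any, form a prefix of $\sigma_j$. Reversing it gives an order consistent with the restriction of $\tau_{j+1}$ to $X_j$. Now insert each vertex of $X_{j+1}\setminus X_j$ at a place consistent with $\tau_{j+1}$, to obtain $\sigma_{j+1}$.

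View a linear order as an undirected path. An insertion or a prefix reversal changes $O(1)$ edges of this path. There are $|X_k|$ insertions and fewer than $k\leq|X_k|$ reversals, and the record lists all the changes in order. Replaying it up to index $j$ gives the path of $\sigma_j$. Consecutive vertices $x,y$ are in different blocks exactly when $\Mrg(x,y)>j$.
\end{proof}

\begin{corollary}
\label{cor:size}
The structure takes $O(n\log n)$ words, and the tests take $O(\log n)$ time.
\end{corollary}
\begin{proof}
Items (D1)--(D4) take $O(|X_k|)$ words for a chain. For (D3), this is because its sets form a laminar family. By Lemma~\ref{lem:chains}, the sizes $|X_k|$ sum to $O(n\log n)$. A test merges the lists of at most five vertices, each of length $O(\log n)$, and spends constant time per chain.
\end{proof}

\subsection{Basic Cut Properties}

\begin{lemma}
\label{lem:three}
Let $S_1,S_2,S_3$ be classes, not necessarily distinct, and let $A_i\subseteq V\setminus\{r\}$ satisfy $c(A_i)\leq\lambda_{S_i}$ for $i=1,2,3$. Write $\{i,j,l\}=\{1,2,3\}$.
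\begin{description}
\item[(a)] If $A_i\setminus(A_j\cup A_l)$ divides $S_i$ for every $i$, then $A_1\cap A_2\cap A_3=\emptyset$.
\item[(b)] It is impossible that $(A_j\cap A_l)\setminus A_i$ divides $S_i$ for every $i$.
\end{description}
\end{lemma}
\begin{proof}
In (a), three odd regions already have total capacity at least $\sum_i c(A_i)$. By Fact~\ref{fact:ineq}, the fourth, $A_1\cap A_2\cap A_3$, has capacity zero. It avoids $r$, so it is empty. In (b), the same argument for the even regions would give $c(A_1\cup A_2\cup A_3)=0$, although this set is nonempty and avoids $r$.
\end{proof}

\begin{lemma}
\label{lem:classes}
If an $S$-cut $X$ divides a class $S'$, then $S\subseteq S'$. In particular, a set is an $S$-cut for at most one class $S$.
\end{lemma}
\begin{proof}
We have $\lambda_{S'}\leq c(X)=\lambda_S$, so $S$ lies within one equivalence class for the threshold $\lambda_{S'}$. Suppose that this class is not $S'$. Then some set $Z$ with $c(Z)<\lambda_{S'}$ contains a vertex of $S$ and avoids a vertex of $S'$. It divides neither class, so $S\subseteq Z$ and $S'\cap Z=\emptyset$. Now $X\cap Z$ divides $S$ and $X\cup Z$ divides $S'$. Eq.~(\ref{eq:sub}) gives $\lambda_S+\lambda_{S'}\leq\lambda_S+c(Z)$, a contradiction.
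\end{proof}

\begin{lemma}
\label{lem:anchors}
Every class $S$ has two vertices $\rho_1,\rho_2$ such that no $S$-cut contains both.
\end{lemma}
\begin{proof}
Let $A$ be an $S$-cut with inclusion-maximal trace, and pick $\rho_1\in S\setminus A$. Call an $S$-cut $X$ a {\em partner} if $S\subseteq A\cup X$. If there is no partner, pick any $\rho_2\in T(A)$. Otherwise, let $B$ be a partner whose trace is inclusion-maximal among partners, and pick $\rho_2\in S\setminus B$. In both cases $\rho_2\in A$.

Suppose that an $S$-cut $X$ contains $\rho_1$ and $\rho_2$. Then $X$ is a partner, since otherwise Obs.~\ref{obs:uncross}(a) makes $A\cup X$ an $S$-cut with a larger trace than $A$. So $B$ is defined, and $\rho_1\in B\cap X$. Also $S\subseteq B\cup X$, since otherwise $B\cup X$ is a partner with a larger trace than $B$. Take $y\in S\setminus X$. Then
$$\rho_1\in(B\cap X)\setminus A,\qquad \rho_2\in(A\cap X)\setminus B,\qquad y\in(A\cap B)\setminus X.$$
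These three regions are disjoint, so each divides $S$, contradicting Lemma~\ref{lem:three}(b).
\end{proof}

\subsection{Bounding the interference between unrelated cuts}
\label{sec:interfere}

We prove Lemma~\ref{lem:interfere} by treating cuts of one class and cuts of distinct classes separately.

\subsubsection{Cuts of one class}

\begin{lemma}
\label{lem:oneclass}
No vertex lies in three pairwise unrelated members of $\cF(S,\rho)$.
\end{lemma}
\begin{proof}
Suppose that $A,B,C$ are such members. All sets in this proof avoid $\rho$. Hence each of them that meets $S$ divides $S$, and Obs.~\ref{obs:uncross}(a) applies whenever two traces intersect.

The three traces are pairwise unrelated. Indeed, if $T(A)\subseteq T(B)$, then $A\cup B$ is an $S$-cut with trace $T(B)$, and $A\subseteq B$ because $B$ is closed. By Lemma~\ref{lem:three}(a), one of the traces is covered by the other two, say $T(B)\subseteq A\cup C$. Neither $A$ nor $C$ covers it alone, so both $(A\cap B)\setminus C$ and $(B\cap C)\setminus A$ meet $S$. Lemma~\ref{lem:three}(b) now implies
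\begin{equation}
\label{eq:middle}
T(A)\cap T(C)\subseteq T(B).
\end{equation}

Write $B=\cl(Y)$, where $Y=Y(S,\rho,s,v)$. Both $Y\cup A$ and $Y\cup C$ are $S$-cuts that avoid $\rho$ and strictly contain $Y$. By the maximality of $Y$, both contain $v$, so $v\in A\cap C$. Next, $(B\cup A)\cap(B\cup C)$ is an $S$-cut containing $v$, and by Eq.~(\ref{eq:middle}) its trace is $T(B)$. Since $B$ is closed, $v\in B$.

By Obs.~\ref{obs:uncross}(b), $A\setminus Y$ and $C\setminus Y$ are $S$-cuts. By Eq.~(\ref{eq:middle}), the three $S$-cuts $A\setminus Y$, $B$ and $C\setminus Y$ have pairwise disjoint traces. All three contain $v$, which contradicts Lemma~\ref{lem:three}(a).
\end{proof}

\subsubsection{Cuts of distinct classes}

\begin{claim}
\label{cl:touch}
Let $X$ be an $S$-cut and let $X'$ be a closed $S'$-cut with $X\nsubseteq X'$. If $T(X)$ meets $X'$, then $c(X\cup X')\leq\lambda_{S'}$, and $X\setminus X'$ meets $S'$.
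\end{claim}
\begin{proof}
The set $X\cap X'$ divides $S$, so the inequality follows from Eq.~(\ref{eq:sub}). If $X\setminus X'$ avoided $S'$, then $X\cup X'$ would be an $S'$-cut with trace $T(X')$ that strictly contains $X'$.
\end{proof}

\begin{lemma}
\label{lem:manyclasses}
No vertex lies in nine pairwise unrelated closed cuts of nine distinct classes.
\end{lemma}
\begin{proof}
Suppose that $X_1,\ldots,X_9$ are such cuts, and number their classes so that $\lambda_{S_1}\geq\cdots\geq\lambda_{S_9}$. Let $i<j$. A class strictly contained in $S_i$ has a larger value than $\lambda_{S_i}$, so $S_j\nsubseteq S_i$. By Lemma~\ref{lem:classes}, $X_j$ does not divide $S_i$. Color the pair $i<j$ {\em blue} if $S_i\cap X_j=\emptyset$, and {\em red} if $S_i\subseteq X_j$. As the Ramsey number $R(3,4)$ is $9$, there are three indices with all pairs blue, or four with all pairs red.

\runin{Case 1: three blue indices.}
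For a blue pair $i<j$, the trace $T(X_i)$ avoids $X_j$. The trace $T(X_j)$ also avoids $X_i$, since otherwise $X_j$ would meet $S_i$ by Cl.~\ref{cl:touch}. So the trace of each of the three sets avoids the other two sets. By Lemma~\ref{lem:three}(a), they have no common vertex, a contradiction.

\runin{Case 2: four red indices.}
Rename them $1,2,3,4$, keeping their order. For $i<j\leq4$ we have $T(X_i)\subseteq X_j$, so Cl.~\ref{cl:touch} gives
\begin{equation}
\label{eq:red}
c(X_i\cup X_j)\leq\lambda_{S_j}\quad\mbox{and}\quad (X_i\setminus X_j)\cap S_j\neq\emptyset.
\end{equation}
The three sets $X_i\cup X_4$, for $i\leq3$, have capacity at most $\lambda_{S_4}$ and share a vertex. Each contains a vertex of $S_4\setminus X_4$. If no such vertex belonged to two of them, this would contradict Lemma~\ref{lem:three}(a). Hence for some $i<j\leq3$, the region $(X_i\cap X_j)\setminus X_4$ meets $S_4$.

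The region $(X_i\cap X_4)\setminus X_j$ meets $S_j$, by Eq.~(\ref{eq:red}) and because $S_j\subseteq X_4$. The region $(X_j\cap X_4)\setminus X_i$ contains the nonempty set $S_i\setminus X_i$. These three regions avoid $T(X_4)$, $T(X_j)$ and $T(X_i)$, respectively. So they divide $S_4$, $S_j$ and $S_i$, contradicting Lemma~\ref{lem:three}(b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interfere}]
Take pairwise unrelated members of $\cF$ with a common vertex. By Lemma~\ref{lem:manyclasses}, they belong to at most eight classes. Each class has two anchors, and by Lemma~\ref{lem:oneclass}, each anchor accounts for at most two members.
\end{proof}

\subsection{Analysis of Phase (S2)}

\begin{lemma}
\label{lem:restrict}
Let $X\subset X'$ be members of $\cF$. The restriction to $X$ of a layout of $X'$ is a layout of $X$.
\end{lemma}
\begin{proof}
Let $S$ and $S'$ be the classes of $X$ and $X'$. Take a split $\{P,Q\}$ of $X'$ such that $P\cap X$ meets $S$. It suffices to show that $c(P\cap X)=\lambda_S$. Since $P\cap X$ divides $S$, only the upper bound is needed. Note that every subset of $X'$ that meets $S'$ divides $S'$.

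If $P$ meets $S'$, then $c(P)=\lambda_{S'}\leq c(P\cup X)$, and Eq.~(\ref{eq:sub}) gives $c(P\cap X)\leq c(X)$.

Otherwise $T(X')\subseteq Q$ and $c(Q)=\lambda_{S'}$. As $P$ meets $S$ but not $S'$, we have $S\nsubseteq S'$. By Lemma~\ref{lem:classes}, $X$ does not divide $S'$, so it avoids $S'$. Therefore $Q\setminus X$ meets $S'$, and $c(Q\setminus X)\geq c(Q)$. Eq.~(\ref{eq:posi}) gives $c(X\setminus Q)\leq c(X)$, and $X\setminus Q=P\cap X$.
\end{proof}

The next lemma uses a standard property of a family $\cL$ of nonempty sets that is closed under union and intersection. If $Y_1\subset\cdots\subset Y_p$ is a maximal chain in $\cL$, then no $Y\in\cL$ divides $Y_1$ or any difference $Y_{i+1}\setminus Y_i$. Otherwise $Y\cap Y_1$ or $Y_i\cup(Y\cap Y_{i+1})$, respectively, would extend the chain.

\begin{lemma}
\label{lem:complete}
Every layout of a set $X\in\cF$ can be made complete by reversing at most one prefix and then refining.
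\end{lemma}
\begin{proof}
Let $S$ be the class of $X$, let $\lambda=\lambda_S$, and let the layout be $(B_1,\ldots,B_q)$. Write $B[i,j]=B_i\cup\cdots\cup B_j$. Let $B_a$ and $B_b$ be the first and last blocks that meet $S$.

\runin{Case 1: $a=b$.}
The family $\cL(X)$ contains $B[1,j]$ for $j\geq a$ and $B[i,q]$ for $i\leq a$. Hence it contains $B[i,a]=B[1,a]\cap B[i,q]$. After we reverse $B_1,\ldots,B_a$, all the prefix unions are therefore in $\cL(X)$. Extend them to a maximal chain of $\cL(X)$. Its first set and its successive differences form the required layout.

\runin{Case 2: $a<b$.}
Let $L=B[1,a]$, $R=B[b,q]$ and $M=X\setminus(L\cup R)$. We first show that every $Y\in\cL(X)$ contains $M$.

Let $\{P,Q\}$ be either of the splits $\{L,M\cup R\}$ and $\{L\cup M,R\}$, with $L\subseteq P$. Both parts meet $S$, so $c(P)=c(Q)=c(X)=\lambda$. It follows that
$$c(P,Q)=c(P,V\setminus X)=\lambda/2.$$
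Comparing $c(P,V\setminus X)$ for the two splits shows that no edge joins $M$ to $V\setminus X$. By Obs.~\ref{obs:uncross}(a), $Y\cap P$ and $Y\cap Q$ are $S$-cuts. Their union $Y$ is one too, so $c(Y\cap P,Y\cap Q)=\lambda/2=c(P,Q)$. Thus every edge between $P$ and $Q$ has both ends in $Y$. In particular, $D=M\setminus Y$ has no edge to $L$ or $R$. All edges leaving $D$ then end in $Y$, and $c(Y\cup D)=\lambda-c(D)$. Since $Y\cup D$ divides $S$, we get $c(D)=0$, that is, $D=\emptyset$.

Hence no member of $\cL(X)$ divides a block inside $M$. To refine $R$, let $\cL'$ consist of the members of $\cL(X)$ that contain $L\cup M$. This family is closed under union and intersection, and it contains $B[1,j]$ for $j\geq b$. Extend these sets to a maximal chain of $\cL'$, and refine the blocks inside $R$ so that the prefix unions strictly containing $L\cup M$ are exactly the sets of this chain. The result is a layout. Any $Y\in\cL(X)$ agrees on $R$ with $Y\cup L\cup M$, which lies in $\cL'$ by Obs.~\ref{obs:uncross}(a). So $Y$ divides no block inside $R$. Refine $L$ symmetrically, using suffix unions and the members of $\cL(X)$ that contain $M\cup R$.
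\end{proof}

\subsection{Correctness of the query}

\begin{lemma}
\label{lem:query}
$\Sep(s,t;u,v)$ holds if and only if (T1) and (T2) both succeed for one of the eight choices. In that case, a witness can be found in $O(n)$ time.
\end{lemma}
\begin{proof}
Suppose that a witness exists, and let $W$ be its side that avoids $r$. Then $W$ is an $S$-cut, so it avoids some anchor $\rho$. Order the pairs so that $s,u\in W$ and $t,v\notin W$. The set $Z=\cl(Y(S,\rho,s,t))$ contains $W$. It avoids $\rho$ and $t$, since these vertices are in $S$ and closure preserves the trace. So (T1) succeeds. Next, $Y=Y(S,\rho,s,v)$ contains $W$ and avoids $v$. Put $X=\cl(Y)$. Then $Y\in\cL(X)$ and the layout of $X$ is complete, so the block of $u$ is contained in $Y$. Hence (T2) succeeds.

Conversely, let $Z$ and $X$ pass the tests for one choice. Both separate $s$ from $\rho$ and have capacity $\lambda_S$, so both are $S$-cuts. By Lemma~\ref{lem:classes}, the splits of $X$ were defined with respect to this same class $S$. If $v\notin Z$, then $Z$ is a witness. Assume therefore that $u,v\in Z$.

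If $v\notin X$, put $Y=X$. Otherwise $u$ and $v$ are in different blocks of the layout of $X$. Cut the layout at a block boundary between them, and let $Y$ be the part of this split that contains $s$. In both cases, $Y$ is an $S$-cut that contains $s$, avoids $\rho$, and separates $u$ and $v$. By Obs.~\ref{obs:uncross}(a), $Y\cap Z$ is an $S$-cut. It contains $s$, avoids $t$, and separates $u$ and $v$, so it is a witness. It is computed in $O(n)$ time from (D1) and Lemma~\ref{lem:record}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
In view of Cor.~\ref{cor:size} and Lemma~\ref{lem:query}, only the construction time remains. Let $I$ and $J$ be disjoint sets that both meet a class $S$, with $r\in J$. One maximum flow computation between $I$ and $J$ decides whether some $S$-cut contains $I$ and avoids $J$, and if so it finds the smallest and the largest one \cite{PQ80}. Polynomially many such computations test all pairs of vertices for being anchors, and produce all the sets $Y(S,\rho,s,v)$ and their closures. They also extend a chain in $\cL(X)$ or $\cL'$ to a maximal one: add the smallest member, and then repeatedly look for a member strictly between consecutive sets $Y_i\subset Y_{i+1}$, by computing the smallest member containing $Y_i\cup\{x\}$ for each $x\in Y_{i+1}\setminus Y_i$. Minimum chain partitions are found by bipartite matching.
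\end{proof}

\subsection{Distributing the structure}

\begin{theorem}
\label{thm:labels}
One can assign labels of $O(\log^4 n)$ words to the vertices, so that $\lambda(s,t)$ and $\Sep(s,t;u,v)$ are determined by the labels of $s,t,u,v$. In a multigraph, these labels determine the value of the minimum $s$-$t$ cut after the deletion or insertion of an edge $(u,v)$.
\end{theorem}
\begin{proof}
We use the standard heavy-path labeling (cf.~\cite{Pel05}). Consider a forest with $O(n)$ nodes, each holding $p\geq1$ words. For each of the $O(\log n)$ heavy paths above it, a leaf stores the name of the path, and the depth and contents of its lowest ancestor on that path. Two leaves recover the contents of their \LCA\ by taking the higher of their two ancestors on their lowest common heavy path. These labels have $O(p\log n)$ words.

Applying this to (D2) gives each index of a chain a label of $O(\log n)$ words, in which we include the index itself. Apply it next to (D3), replacing the index held by each block by its label. For each chain in which it occurs, a vertex $x$ stores the name of the chain, its label in (D3), and the labels of the indices $\Pos(x)$ and $k+1$. By Lemma~\ref{lem:chains}, this gives a {\em basic} label of $O(\log^3 n)$ words. The tests need only $\lambda_S$ and the basic labels of $s,t,u,v,\rho$. Finally, apply the labeling to the class tree, where each class holds $\lambda_S$ and the basic labels of its anchors. The label of a vertex consists of this label and its basic label. The last assertion follows from Obs.~\ref{obs:reduce}.
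\end{proof}

\section{Lower Bound}

We close with two simple bounds that delimit Cor.~\ref{cor:oracle}. We claim no novelty for them. The first is folklore, and the second is a counting form of the reduction from reachability in \cite{BBP23}.

\begin{theorem}
On $n$-vertex multigraphs with edge multiplicities at most $n$, the following hold in the worst case.
\begin{description}
\item[(a)] An all-pairs oracle for one deletion requires $\Omega(n\log n)$ bits.
\item[(b)] An oracle for two deletions requires $\Omega(n^2)$ bits, even for a fixed pair $s,t$.
\end{description}
\end{theorem}
\begin{proof}
For (a), take a star whose edge multiplicities are a permutation of $1,\ldots,n-1$. Querying the center and a leaf, with one edge between them deleted, reveals the multiplicity of that edge. Hence the oracle distinguishes $(n-1)!$ graphs.

For (b), let $H$ be any simple bipartite graph on fixed sides $A$ and $B$, each of size $\lfloor n/2\rfloor-1$. Add vertices $s$ and $t$. Join each $a\in A$ to $s$ by one edge and to $t$ by $\deg_H(a)+1$ edges. Join each $b\in B$ to $t$ by one edge and to $s$ by $\deg_H(b)+1$ edges. For $A'\subseteq A$ and $B'\subseteq B$, counting the contribution of each edge of $H$ gives
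$$c(\{s\}\cup A'\cup B')=|A|+|B|+|E(H)|+2\,c(A',B\setminus B').$$
So the minimum $s$-$t$ cuts are those with no edge between $A'$ and $B\setminus B'$. Deleting one copy of $(a,t)$ and one copy of $(s,b)$ lowers the value by two exactly when some minimum cut has $a\in A'$ and $b\notin B'$. This is impossible if $(a,b)\in E(H)$. Otherwise it is achieved by $A'=\{a\}$ and $B'=B\setminus\{b\}$. The answers therefore determine $H$, and $|A||B|$ bits are needed.
\end{proof}

\end{document}
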